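\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zb}{\overline{z}}

\begin{document}

\begin{center}
{\large A CHERN-SIMONS PROOF OF PERROT'S FORMULA\\[1mm]
FOR THE GRAVITATIONAL ANOMALY COCYCLE}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Perrot showed that, for loops of conformal transformations of a Riemann
surface, the Gelfand-Fuchs class $p_1$ is represented by $-\Omega^2$, where
$\Omega$ is the equivariant curvature of a K\"ahler metric. We prove this by
writing down a primitive of $p_1+\Omega^2$ on a circle bundle and checking,
with one contraction, that it descends to the base. The same primitive works
for loops of arbitrary orientation-preserving diffeomorphisms.
\end{abstract}

\noindent{\bf MSC:} 57R32, 55N91, 81T50

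\noindent{\bf Keywords:} equivariant cohomology, Chern-Simons forms, anomalies.

\section{Introduction}

In \cite{P}, Perrot related gravitational anomalies to the Pontrjagin classes
which enter the Connes-Moscovici index theorem \cite{CM}. His main theorem
\cite[Theorem 4]{P} concerns a discrete (pseudo)group $\Gamma$ of loops of
conformal transformations of a Riemann surface $\Sigma$, acting on
$M=S^1\times\Sigma$. It says that the image of the Gelfand-Fuchs class $p_1$ in
the equivariant cohomology $H^4(M_\Gamma)$ is represented by $-\Omega^2$, for
an explicit cocycle $\Omega$ built from a K\"ahler metric.

The proof in \cite{P} has four steps. The space $P_2$ on which the form $p_1$
lives is replaced by a homotopy equivalent space of holomorphic 2-jets. The
curvature matrix is computed there, which turns $p_1$ into the product of two
conjugate 2-forms. A first transgression changes this product into a square,
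and a second compares the square with $\Omega^2$. Another route is the
simplicial Chern-Weil theory of Bott and Dupont \cite{Bo,D}, developed for
\'etale groupoids by Crainic and Moerdijk \cite{CrM} and compared explicitly
with the Gelfand-Fuchs map by Moscovici \cite{Mo}. It represents $p_1$ by
integrals over simplices. To reach $-\Omega^2$ one must still split the tangent
bundle and use the theorem that this integration is multiplicative in
cohomology.

The proof given here stays over $P_2$. It uses no holomorphic jets, no
computation of curvature coefficients and no simplicial forms. On a circle
bundle over $P_2$, both $p_1$ and $\Omega^2$ have Chern-Simons primitives
\cite{CS}. Their sum, corrected by one exact term, descends to $P_2$, and this
proves the theorem. The technique is classical. Transgression relative to a
subgroup was developed by Chern, Johnson and Nie \cite{Ch,J,N}, and exact
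corrections of this kind are familiar in the theory of anomalies \cite{MSZ}.
Our contribution is the choice of the circle bundle and of the primitive. All
the identities we need are checked below.

Section 2 contains the definitions, with the conventions of \cite{P}. The proof
occupies sections 3.1 and 3.2. In section 3.3 we remove the conformality
assumption. In section 3.4 we show that the class can be nonzero; the example
proposed for this purpose in \cite{P} has to be replaced.

\section{Equivariant characteristic classes}

\subsection{Equivariant cochains}

Let $\Gamma$ act on a manifold $Y$, and write $\circ\,g$ for pullback by $g$. A
cochain $u\in C^{n,m}(Y)$ assigns a complex $m$-form $u(g_0,\dots,g_n)$ to
elements $g_0,\dots,g_n$ of $\Gamma$, in such a way that
\[
u(g_0g,\dots,g_ng)=u(g_0,\dots,g_n)\circ g\ .
\]
For a pseudogroup this form is defined on the common domain of the $g_k$,
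compatibly with restriction. The identities of the proof are local, so they
cover both cases. For $u\in C^{n,m}$ and $w\in C^{p,q}$ put
\begin{align*}
(\delta u)(g_0,\dots,g_{n+1})&=(-1)^m\sum_{k=0}^{n+1}(-1)^k
 u(g_0,\dots,\widehat{g_k},\dots,g_{n+1})\ ,\\
(uw)(g_0,\dots,g_{n+p})&=(-1)^{nq}\,u(g_0,\dots,g_n)\wedge w(g_n,\dots,g_{n+p})\ .
\end{align*}
With $d$ the de Rham differential, $D=d+\delta$ is an odd derivation of square
zero, and its cohomology is denoted by $H^*(Y_\Gamma)$. A form $\eta$ is
regarded as the cochain $g_0\mapsto\eta\circ g_0$. If $\eta$ is
$\Gamma$-invariant, then $D\eta=d\eta$.

Suppose that $N\to Y$ is a principal circle bundle on which $\Gamma$ acts by
bundle maps. Let $\iota$ be contraction with the generator of the rotations,
applied to the values of cochains. The signs above make $\iota$ an odd
derivation anticommuting with $\delta$. Cartan's formula then gives
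\begin{equation}\label{cartan}
\iota D=-D\iota\qquad\text{on rotation-invariant cochains.}
\end{equation}
As for forms, pullback identifies $C^{*,*}(Y)$ with the rotation-invariant
cochains on $N$ which are killed by $\iota$.

\subsection{Jets and the class $p_1$}

Let $M$ be an oriented 3-manifold and $J_k^+$ the bundle of $k$-jets at $0$ of
orientation-preserving local diffeomorphisms $j:\rr^3\to M$. The first
derivatives of $j$ form a frame $(y_1,y_2,y_3)$. Orientation-preserving local
diffeomorphisms of $M$ act on the left, and $Gl_3^+(\rr)$ acts on the right.
Put $P_k=J_k^+/SO_3$. The fibers of $P_k\to M$ are contractible, and pullback
identifies $H^*(M_\Gamma)$ with $H^*(P_{k,\Gamma})$.

The tautological connection $\theta$ is a matrix of 1-forms on $J_2^+$. Its
value on the velocity at $s=0$ of a path $j_s$ is the Jacobian matrix at the
origin of the vector field $\partial_s|_{s=0}\,(j_0^{-1}\circ j_s)$. By this
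definition $\theta$ is invariant under the left action, is sent to
$a^{-1}\theta a$ by $a\in Gl_3^+(\rr)$, and takes the value $A$ on the generator
of the right action of $\exp(sA)$. Its curvature $R=d\theta+\theta^2$ is
therefore killed by contraction with these generators, and
\[
p_1=\tfrac12\big((\tr R)^2-\tr R^2\big)
\]
is an invariant 4-form on $P_2$. By definition \cite[\S\S 3.3, 4]{P}, its class
in $H^4(P_{2,\Gamma})\simeq H^4(M_\Gamma)$ is the image of the Gelfand-Fuchs
class $p_1\in H^4(WSO_3)$.

On $J_2^+$ one has the Chern-Simons formula
\begin{equation}\label{cs}
p_1=dT\ ,\qquad
T=\tfrac12\big(\tr\theta\,\tr R-\tr(\theta R)+\tfrac13\tr\theta^3\big)\ .
\end{equation}
Indeed $d\theta=R-\theta^2$ and $dR=R\theta-\theta R$ give $d\tr\theta=\tr R$,
$d\tr(\theta R)=\tr R^2+\tr(\theta^2R)$ and $d\tr\theta^3=3\tr(\theta^2R)$.

\section{Loops of transformations of a Riemann surface}

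Let $M=S^1\times\Sigma$, with $t$ the coordinate on $S^1$ and $z$ a local
holomorphic coordinate on $\Sigma$. Let $\Gamma$ be a discrete (pseudo)group of
orientation-preserving diffeomorphisms of $M$ which preserve $t$ and are
conformal on each fiber $\{t\}\times\Sigma$. Fix a K\"ahler metric
$\rho\,dz\otimes d\zb$ on $\Sigma$, and write $\partial=dz\,\partial_z$,
$Z_g=z\circ g$ and $Z'_g=\partial_zZ_g$. The equivariant curvature of \cite{P}
is the cochain $\Omega\in C^{0,2}(M)\oplus C^{1,1}(M)$ given by
\begin{equation}\label{Omega}
\begin{split}
\Omega(g_0)&=-(\partial\overline{\partial}\ln\rho)\circ g_0\ ,\\
\Omega(g_0,g_1)&=d\ln Z'_{g_0}-d\ln Z'_{g_1}
 +(\partial\ln\rho)\circ g_0-(\partial\ln\rho)\circ g_1\ .
\end{split}
\end{equation}
Here $d$ and the pullbacks involve all three variables of $M$. We have to show
that $p_1+\Omega^2$ is a coboundary on $P_2$.

\subsection{A circle bundle over $P_2$}

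Let $N\subset J_2^+$ be the set of jets for which $(y_1,y_2)$ is a positively
oriented basis of the tangent plane to $\Sigma$. Equivalently, the nonzero
vector $(dt(y_1),dt(y_2),dt(y_3))$ points in the direction $(0,0,1)$. Since
$SO_3$ acts transitively on directions with stabilizer $SO_2$, the projection
$N\to P_2$ is a principal circle bundle. It is preserved by $\Gamma$, because
$dt$ is. Its rotations are the matrices $\exp(sE)$, where
\[
E=\begin{pmatrix}0&-1&0\\1&0&0\\0&0&0\end{pmatrix}\ ,\qquad\text{so that}\qquad
\iota\theta=E\ ,\quad \iota R=0\ .
\]

Over a chart of $\Sigma$, consider the function $v=dz(y_1)-i\,dz(y_2)$ on $N$.
It has no zero, since $v=0$ would make $(y_1,y_2)$ negatively oriented. The
rotation $\exp(sE)$ multiplies it by $e^{is}$. Define
\[
\alpha=-\tfrac12\tr(E\theta)\ ,\qquad \omega=\frac{dv}{v}+\partial\ln\rho\ .
\]
A change of coordinate $z\mapsto f(z)$ multiplies $v$ by $f'$ and $\rho$ by
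$|f'|^{-2}$, so $\omega$ is globally defined on $N$. Both forms are
rotation-invariant, $\alpha$ is $\Gamma$-invariant, and
\begin{equation}\label{iota}
\iota\alpha=1\ ,\qquad \iota\omega=i\ .
\end{equation}
As $y_1,y_2$ are tangent to $\Sigma$ and $g\in\Gamma$ is conformal, we have
$v\circ g=Z'_g\,v$. Hence the two components $d\omega\circ g_0$ and
$\omega\circ g_0-\omega\circ g_1$ of $D\omega$ are those of (\ref{Omega}):
\begin{equation}\label{Domega}
D\omega=\Omega\ .
\end{equation}
In particular $D\Omega=0$ and $\iota\Omega=0$.

\subsection{The primitive}

Consider on $N$ the rotation-invariant cochain
\begin{equation}\label{Xi}
\Xi=T+\omega\,\Omega+i\,D(\alpha\,\omega)\ .
\end{equation}
Since $T$ is $\Gamma$-invariant, (\ref{cs}) and (\ref{Domega}) give
\begin{equation}\label{main}
D\Xi=p_1+\Omega^2\ .
\end{equation}
It remains to see that $\Xi$ comes from $P_2$. From $\iota\theta=E$,
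$\iota R=0$ and $\tr E=0$ we get
\[
\iota T=\tfrac12\big(-\tr(ER)+\tr(E\theta^2)\big)=-\tfrac12\tr(E\,d\theta)=D\alpha\ .
\]
Therefore, by (\ref{cartan}) and (\ref{iota}),
\[
\iota\,\Xi=D\alpha+i\,\Omega-i\,D(\omega-i\alpha)=0\ .
\]
So $\Xi$ is a cochain on $P_2$, and (\ref{main}) holds there. This establishes
Perrot's theorem.

\begin{theorem}
For every Riemann surface $\Sigma$, every K\"ahler metric on it and every
discrete (pseudo)group $\Gamma$ of loops of conformal transformations, the
image of $p_1\in H^4(WSO_3)$ in $H^4(M_\Gamma)$ is the class of $-\Omega^2$.
\end{theorem}

The relation with earlier formulas appears if one puts $\beta=\omega-i\alpha$
and expands (\ref{Xi}) as
\[
\Xi=(T-\alpha\,d\alpha)+(\beta\,\Omega+i\,d\alpha\,\beta)\ .
\]
The first bracket is a relative transgression form of the kind studied in
\cite{Ch,J,N}. The second is the counterpart of the last step of the proof in
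\cite{P}.

\subsection{Arbitrary loops of diffeomorphisms}

Conformality served only to identify $D\omega$ with (\ref{Omega}). Suppose now
that $\Gamma$ merely preserves $t$ and the orientation, which is the setting of
the gravitational anomaly in \cite[\S 2.2]{P}. Take (\ref{Domega}) as the
definition of $\Omega$. Then $\iota\Omega=-D\iota\omega=0$, and section 3.2
applies unchanged.

To compute $\Omega$, put $\mu=(d\zb(y_1)-i\,d\zb(y_2))/v$. This function is
rotation-invariant and depends only on the 1-jet. It is thus defined, over the
chart, on the bundle of metrics $P_1$, where it is a Beltrami parameter for the
metric induced on $T\Sigma$. The chain rule gives
$v\circ g=(\partial_zZ_g+\mu\,\partial_{\zb}Z_g)\,v$, and we obtain

\begin{theorem}
Let $\Gamma$ be any discrete (pseudo)group of orientation-preserving
diffeomorphisms of $S^1\times\Sigma$ preserving $t$. Define $\Omega$ on $P_1$
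by (\ref{Omega}), with $\partial_zZ_g+\mu\,\partial_{\zb}Z_g$ in place of
$Z'_g$. Then $\Omega$ is a cocycle, and the image of $p_1$ in
$H^4(P_{1,\Gamma})\simeq H^4(M_\Gamma)$ is the class of $-\Omega^2$.
\end{theorem}

\subsection{Non-triviality of the class}

We return to conformal loops. Take $\Sigma=\cc$ and $\rho=1$. Let $\Gamma$ be
the pseudogroup generated by $r(t,z)=(t,e^{it}z)$ and by the injective
restrictions of $q(t,z)=(t,z^2)$ to open subsets of $\{z\neq0\}$. Cochains are
compatible with restriction, so by gluing they can be evaluated on $q$ itself
over $\{z\ne0\}$. Note that $qr=r^2q$.

The only nonzero component of $-\Omega^2$ is
\[
\tilde p_1(h,k):=-\Omega^2(hk,k,1)=\big((d\ln Z'_h)\circ k\big)\wedge d\ln Z'_k\ .
\]
Let $C=S^1\times\{|z|\le1\}$. Since $d\ln Z'_r=i\,dt$ and $d\ln Z'_q=dz/z$,
\begin{equation}\label{period}
\int_{\partial C}\big(\tilde p_1(q,r)-\tilde p_1(r^2,q)\big)
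=3i\int_{\partial C}\frac{dz}{z}\wedge dt=\pm12\pi^2\ .
\end{equation}
Suppose that $-\Omega^2=Df$. Put $f_0=f(1)$, $f_1(h)=f(h,1)$ and
$f_2(h,k)=f(hk,k,1)$. In bidegrees $(1,3)$ and $(2,2)$ the equation reads
\begin{align*}
df_1(h)&=f_0-f_0\circ h\ ,\\
\tilde p_1(h,k)&=f_1(k)-f_1(hk)+f_1(h)\circ k+df_2(h,k)\ .
\end{align*}
Let $I(h)=\int_{\partial C}f_1(h)$. As $r$ preserves $C$, the first line and
Stokes' theorem give $I(r)=I(r^2)=0$. The maps $r$ and $q$ send the torus
$\partial C$ to itself with degrees 1 and 2. By the second line, the integral
(\ref{period}) then equals
\[
\big(I(r)-I(qr)+I(q)\big)-\big(I(q)-I(r^2q)+2I(r^2)\big)=0\ ,
\]
a contradiction. Hence the image of $p_1$ is nonzero for this pseudogroup.

Finally we explain why we did not use the example of \cite[\S 4.3]{P}. There
$\Sigma$ is the Riemann sphere, $Z_{g_j}=e^{in_jt}/z$ for $j=1,2$, and
$-\Omega^2$ is paired with the cycle
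\[
g_1\otimes g_2\otimes\partial C+(g_2-g_1-g_1g_2)\otimes C\ .
\]
The computation is made with $\rho=1$. This metric is singular at $\infty$, a
point which the images $g_jC$ contain, so Theorem 1 does not apply to it. For
the round metric $\rho=(1+|z|^2)^{-2}$ and $Z_g=(e^{int}z)^{\pm1}$, formula
(\ref{Omega}) gives
\[
\Omega(g,1)=in\,\frac{1-|z|^2}{1+|z|^2}\,dt\ ,\qquad
\Omega(g)\equiv\Omega(1)\pmod{dt}\ .
\]
Thus the $(2,2)$-component of $\Omega^2$ vanishes, and $\Omega^2(g,1)$ is $n$
times a fixed 3-form. The values of $n$ for $g_2$, $g_1$ and $g_1g_2$ are
$-n_2$, $-n_1$ and $n_1-n_2$, so the pairing is zero. The conclusion of
\cite{P} that the class is nonzero in general holds by the pseudogroup example
above. We do not claim it for groups of globally defined conformal loops.

\end{document}
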